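# Transport Induced by Nonlinearity in Localized Discrete-Time Quantum Walks

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study nonlinear discrete-time quantum walks whose linear limit supports no transport. We consider the two settings explored numerically in the thesis of I. Vakulchyk, and prove in both that nonlinearity produces transport.

For the Anderson localized walk with a density-dependent phase of large strength $g$, we show that the whole space-time array of coin phases is close in law to an array of independent uniform angles. A wave packet with power-law tails then spreads diffusively, with an explicit diffusion constant, for times up to a power of $g$. Its width exceeds the localization length by a power of $g$. For the compact initial states of the thesis we obtain the same law on a logarithmic time window. At finite density we bound the memory that survives at infinite time.

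For the flat-band walk we construct exact moving breathers with velocity $v=1/q$ for every odd $q\ge3$. We prove that their norm is comparable to their velocity, and that their superexponential decay length is $(1-v)/\ln 3$.

# Chapter 1. Introduction

## 1.1 Nonlinearity against localization

A one-dimensional discrete-time quantum walk (DTQW) with random coin phases is Anderson localized [4]. For uniformly distributed phases, all eigenstates have the localization length $L_{\rm loc}=-1/\ln|\cos\theta|$, where $\theta$ is the coin angle [1, Sec. 2.2].

When the phases depend on the local density, simulations show that a packet keeps spreading. In [1, Sec. 2.3] and [2] it reaches about $300L_{\rm loc}$, with second moment $m_2\sim t^{1/3}$. Hamiltonian lattices behave similarly [5, 6]. The theories of this effect assume that deterministic chaos acts on the phases as noise.

Rigorous work has mostly gone in the opposite direction. It gives localized invariant tori [7] and long persistence of localization at weak nonlinearity [8, 9]. For certain anharmonic chains, the peak of a packet is known to decay more slowly than any power of time, eventually [10]. For the nonlinear DTQW we know of no proof that a prescribed packet in typical disorder spreads over many localization lengths, and no derivation of the random-phase assumption.

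Transport can also be switched off by flat bands. In [1, Sec. 2.4] and [3], nonlinearity was found to create moving breathers in this setting. Two of them, with velocities $1/3$ and $1/37$, were computed by a Newton method. A small-velocity approximation gave the decay length $1/\ln3$ and a linear relation between norm and velocity. The only moving solutions obtained exactly there are one-site "bullets" of speed one; see also [11].

## 1.2 Outline

Section 2.1 fixes the model. Section 2.2 contains our main result: a proof of the random-phase picture, and of diffusive spreading, at strong nonlinearity. Section 2.3 constructs the moving breathers. Chapter 3 lists what remains open.

# Chapter 2. Nonlinear Transport in Discrete-Time Quantum Walks

## 2.1 Model

The state has two components $\psi_{\pm,n}(t)$ on each site $n\in\mathbb Z$, and the density is $S_n=|\psi_{+,n}|^2+|\psi_{-,n}|^2$. With $c=\cos\theta$ and $s=\sin\theta$, one step reads

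$$
\begin{aligned}
\psi_{+,n+1}(t+1)&=c\,\psi_{+,n}(t)+s\,e^{i\varphi_n(t)}\psi_{-,n}(t),\\
\psi_{-,n-1}(t+1)&=c\,\psi_{-,n}(t)-s\,e^{-i\varphi_n(t)}\psi_{+,n}(t).
\end{aligned}\tag{2.1}
$$

The sublattices with $n+t$ even and odd evolve separately. For a state of unit norm, $m_2=\sum n^2S_n-(\sum nS_n)^2$.

We write $\psi^\chi$ for the solution of the linear problem (2.1) with a prescribed array of phases $\chi_n(t)$. Three elementary properties will be used.

*Causality.* The amplitudes at $(n,t)$ depend only on the initial values and the earlier phases in the backward light cone of that point.

*Stability.* Each step is unitary, so
$$\|\psi^\chi(t)-\psi^{\chi'}(t)\|_2\le t\,\|\psi(0)\|_2\,\sup|\chi-\chi'|.\tag{2.2}$$

*Gauge freedom.* Multiplying $\psi_{+,n}(t)$ by $e^{i\alpha_{n-t}}$ and $\psi_{-,n}(t)$ by $e^{i\alpha'_{n+t}}$ gives a solution with the phases
$$\chi_n(t)+\alpha_{n-t}-\alpha'_{n+t}.\tag{2.3}$$

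## 2.2 Diffusive Spreading in the Disordered Nonlinear Walk

This section shows that strong nonlinearity turns static disorder into space-time noise. The results are stated in subsection 2.2.2. Subsection 2.2.3 treats one light ray, and subsection 2.2.4 assembles the rays. Subsections 2.2.5 and 2.2.6 derive the consequences for wave packets and for finite density.

### 2.2.1 Setup

Fix $\theta$ with $cs\ne0$. As in [1, Eq. (2.63)], let
$$\varphi_n(t)=\xi_n+gS_n(t),\tag{2.4}$$
where the $\xi_n$ are independent, uniform on the circle, and constant in time. We take $g>0$, since complex conjugation reverses its sign.

An array $\chi$ is called *uniform* if its entries are independent and uniform on the circle. Constants $C$ depend on $\theta$. In subsection 2.2.5 they may also depend on the initial state.

### 2.2.2 Results

**Theorem 1 (diffusion).** *Fix an initial state with unit norm and $\sum n^2S_n(0)<\infty$. Assume one of the following.*

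*(a) There are $b_0,\nu>0$ with $|\psi_{\pm,n}(0)|\ge b_0(1+|n|)^{-\nu}$ for all $n$. In this case put $T_g=g^{1/(12+4\nu)}$.*

*(b) The state is supported on a finite interval, where none of its components vanishes. In this case put $T_g=c_1\ln g$, with $c_1>0$ sufficiently small.*

*Let $g\to\infty$ and $t\to\infty$ with $t\le T_g$. Then, in probability with respect to the disorder,*
$$\frac{m_2(t)}{t}\to\cot^2\theta,\qquad \sum_n f\!\left(\frac n{\sqrt t}\right)S_n(t)\to\mathbb E f(Z\cot\theta)\tag{2.5}$$
*for every bounded Lipschitz $f$, where $Z$ is a standard Gaussian.*

The statement concerns a typical single realization of the disorder. Any state of finite second moment satisfies (a) with $\nu=2$ after an arbitrarily small change. Its width then reaches the order $g^{1/40}$, while $L_{\rm loc}$ does not depend on $g$. Case (b) contains the initial states (2.61) of [1].

Theorem 1 follows from a description of the entire trajectory. For integers $1\le T\le R$, put
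$$\mathcal D=\{(n,t):\ 0\le t<T,\ |n|+t\le R\}.$$

**Theorem 2 (random phases).** *Suppose that $\sum_{|n|\le R}S_n(0)\le1$ and that $|\psi_{\pm,n}(0)|\ge b>0$ for $|n|\le R$. Put*
$$\varepsilon=\left(\frac{T}{gb^4}\right)^{1/5}.$$
*The disorder can be coupled to a uniform array $\chi$ so that, with probability at least $1-CRT\varepsilon$,*
$$|\varphi_n(t)-\chi_n(t)|\le\varepsilon^2/T \pmod{2\pi}\qquad\text{on all of }\mathcal D .$$
*On this event, for every $t\le T$, the restrictions of $\psi(t)$ and $\psi^\chi(t)$ to $|n|\le R-t$ differ by at most $\varepsilon^2$ in $\ell^2$.*

Theorem 2 also gives information at infinite time. Let all $\psi_{\pm,n}(0)$ be independent complex Gaussians with $\mathbb E|\psi_{\pm,n}|^2=\rho$, independent of the disorder. Put $F(t)=S_0(t)/(2\rho)-1$ and
$$\mathcal M=\lim_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\,F(t)F(0).$$
This is the part of a local density fluctuation that never relaxes. At $g=0$ it is a positive constant, by pure point spectrum and Wiener's theorem.

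**Theorem 3 (infinite-time memory).** *For $g\rho\ge1$ we have $0\le\mathcal M\le C(g\rho)^{-1/42}$.*

### 2.2.3 Phases along one light ray

The key observation is that the system is triangular along the rays $n+t=m$. The right-movers arriving on such a ray do not depend on $\xi_m$. Given the disorder to the left of $m$, the left-mover on the ray therefore obeys a planar map with fixed coefficients and one fresh random angle.

We analyze this map by following curves under a strong expansion. This is the standard-pair method, used for the large-parameter standard map in [12].

**Lemma 1.** *Fix $z_0,a_j\in\mathbb C$, $\beta_j\in\mathbb R$, $\sigma\in\{0,1\}$ and $0<\kappa\le1$. For $x$ uniform on the circle, define $\phi_0=x$ and*
$$z_{j+1}=cz_j-se^{-i\phi_j}a_j,\qquad \phi_{j+1}=\beta_{j+1}+g|z_{j+1}|^2+\sigma x .$$
*Let $I_0,\dots,I_{\ell-1}$ be arcs of length $2\pi/Q$. Assume, for each $j<\ell$, that the conditions $\phi_i\in I_i$ for $i\le j$ imply*
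$$|a_j|,|z_j|\le1,\qquad \big|\operatorname{Im}(e^{i\phi_j}\bar a_jz_j)\big|\ge\kappa .$$
*There is a constant $C$ such that, if $\eta=C(1+Q\kappa)/(g\kappa^2)\le1$, then*
$$\mathbb P(\phi_j\in I_j\text{ for all }j<\ell)\ge\big((1-\eta)/Q\big)^{\ell}.$$

*Proof.* By taking $C$ large we may assume that $g\kappa^2$ is large. Call an interval of values of $x$ a *$j$-branch* if the following hold.

- On it, $\phi_i\in I_i$ for all $i\le j$.
- The function $\phi_j$ maps it diffeomorphically onto a lift of $I_j$ to the real line.
- As functions of $y=\phi_j$,
$$|z_j'|\le|cs|\kappa/8,\qquad|z_j''|\le1,\qquad|x''|\le|x'|\le1.\tag{2.6}$$

The arc $I_0$ is a $0$-branch. It suffices to show that every $j$-branch contains disjoint $(j+1)$-branches which fill at least a fraction $(1-\eta)/Q$ of its length.

On a $j$-branch, put $w(y)=z_{j+1}$ and $Y(y)=\phi_{j+1}$. Then $|w|,|w'|,|w''|\le2$, and
$$(|w|^2)'=2cs\operatorname{Im}(e^{iy}\bar a_jz_j)+2c\operatorname{Re}(\bar wz_j').$$
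The first term has modulus at least $2|cs|\kappa$, and the second at most $|cs|\kappa/2$. With $K=|cs|g\kappa$, we get
$$|Y'|\ge\tfrac32K-1\ge K,\qquad |Y''|\le17g .$$
So $Y$ is monotone and can be used as the variable. The chain rule gives
$$\left|\frac{dw}{dY}\right|\le\frac2K,\qquad\left|\frac{d^2w}{dY^2}\right|\le\frac2{K^2}+\frac{34g}{K^3},$$
$$\left|\frac{dx}{dY}\right|\le\frac1K,\qquad\left|\frac d{dY}\ln\Big|\frac{dx}{dY}\Big|\right|\le\frac1K+\frac{17g}{K^2}\le\frac C{g\kappa^2}.\tag{2.7}$$
For large $g\kappa^2$ these bounds imply (2.6) at step $j+1$.

Cut the range of $Y$ into full periods, each beginning with a lift of $I_{j+1}$. At most two end pieces are left over, and their total $y$-length is at most $4\pi/K$. By (2.6) they take up at most a fraction $CQ/K$ of the $x$-length of the branch.

In each full period, the lift of $I_{j+1}$ gives a $(j+1)$-branch. By (2.7) it takes up at least a fraction $Q^{-1}e^{-C/(g\kappa^2)}$ of the $x$-length of that period. The two estimates give the required fraction. ∎

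### 2.2.4 The full array of phases

Lemma 1 requires a lower bound on the quantity
$$J^\chi_n(t)=\operatorname{Im}\big(e^{i\chi_n(t)}\,\overline{\psi^\chi_{+,n}(t)}\,\psi^\chi_{-,n}(t)\big).$$
We will need this bound only for the linear walk with uniform phases.

**Lemma 2.** *Under the assumptions of Theorem 2, for uniform $\chi$ and $(n,t)\in\mathcal D$,*
$$\mathbb P\big(|J^\chi_n(t)|\le2\kappa\big)\le C\sqrt\kappa/b .$$

*Proof.* The transformation (2.3) preserves the uniform law. We may therefore multiply the initial components by independent uniform phases $e^{i\omega_j}$ without changing the law of the moduli.

Given $\chi$, a component at $(n,t)$ then has the form $X=\sum_jw_je^{i\omega_j}$. Each $w_j$ is an initial component times an entry from one row of a unitary matrix. Hence $W^2:=\sum|w_j|^2\ge b^2$. We claim that
$$\mathbb P(|X|\le uW)\le Cu\qquad(u>0).\tag{2.8}$$

If some $|w_j|\ge W/2$, condition on the other phases. Then $X$ is uniform on a circle of radius at least $W/2$, and (2.8) follows.

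Otherwise, use the Bessel function bound $|\mathrm J_0(r)|\le(1+r^2/C)^{-1/4}$. Since all $|w_j|^2\le W^2/4$, concavity of the logarithm gives
$$\big|\mathbb Ee^{ir\operatorname{Re}X}\big|\le\prod_j\Big(1+\frac{|w_j|^2r^2}{C}\Big)^{-1/4}\le\Big(1+\frac{W^2r^2}{4C}\Big)^{-1}.$$
Thus $\operatorname{Re}X$ has a density bounded by $C/W$, and (2.8) follows again.

Applying (2.8) to both components gives $\mathbb P(|\psi^\chi_+\psi^\chi_-|\le ub^2)\le C\sqrt u$. Finally, $|J^\chi|=|\psi^\chi_+\psi^\chi_-|\,|\sin\omega|$, where $\omega$ is uniform and independent of the amplitudes. Since $\mathbb E|\sin\omega|^{-1/2}<\infty$, the lemma follows. ∎

*Proof of Theorem 2.* We may assume that $\varepsilon$ is small. By causality we may also set the initial state to zero outside $[-R,R]$. Choose
$$\kappa=b^2\varepsilon^2,\qquad Q=\lceil20T/\kappa\rceil .$$
In Lemma 1 this gives $\eta\le CT/(g\kappa^2)=C\varepsilon$.

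Divide the circle into $Q$ equal arcs. A *cell* is a choice of one arc for each point of $\mathcal D$. Call a cell *admissible* if $|J^\chi|\ge\kappa$ throughout $\mathcal D$ for every array $\chi$ in the cell.

By (2.2), each $J^\chi_n(t)$ varies within a cell by at most $(2T+1)2\pi/Q\le\kappa$. Every array in an inadmissible cell therefore has $|J^\chi|\le2\kappa$ somewhere. By Lemma 2, the inadmissible cells have total uniform measure at most $C|\mathcal D|\varepsilon$.

Now fix an admissible cell. Reveal $\xi_{-R},\dots,\xi_R$ in this order. The points of $\mathcal D$ on ray $m$ are $(m-j,j)$, with $j$ running over an initial segment of the nonnegative integers. By causality, the variables $\xi_{m'}$ with $m'<m$ determine:

- all phases on the earlier rays;
- the amplitudes $a_j=\psi_{+,m-j}(j)$, which are initial values or come from ray $m-2$;
- the numbers $\beta_j=\xi_{m-j}+g|a_j|^2$ for $j\ge1$.

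The angle $x=\xi_m+gS_m(0)$ is still uniform. The quantities $z_j=\psi_{-,m-j}(j)$ and $\phi_j=\varphi_{m-j}(j)$ obey the recursion of Lemma 1 with $\sigma=0$.

Suppose that the phases on the earlier rays lie in their prescribed arcs. If $\phi_0,\dots,\phi_j$ do so too, then all phases in the backward cone of $(m-j,j)$ agree with some array in the cell. Admissibility thus supplies the hypothesis of Lemma 1. Multiplying the conditional probabilities over the rays gives
$$\mathbb P(\varphi\text{ lies in the cell})\ge(1-\eta)^{|\mathcal D|}Q^{-|\mathcal D|}.$$

Consequently, the law of the cell containing $\varphi$ is within $C|\mathcal D|\varepsilon\le CRT\varepsilon$ of the uniform law in total variation. Couple the two cell labels optimally, draw $\chi$ uniformly inside its cell, and extend it independently outside $\mathcal D$. When the labels agree, the phases differ by at most $2\pi/Q\le\varepsilon^2/T$. The last assertion follows from (2.2) and causality. ∎

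### 2.2.5 The spreading law

The disorder-averaged diffusion of walks with space-time noise is known [13]. We need it for a single realization, so we include a proof.

**Lemma 3.** *For uniform $\chi$ and any initial state with unit norm and finite second moment, $\psi^\chi$ satisfies (2.5) as $t\to\infty$.*

*Proof.* Write $P_\pm=|\psi^\chi_\pm|^2$. A site sends to the right and to the left the weights
$$P_+'=c^2P_++s^2P_-+\Delta,\qquad P_-'=s^2P_++c^2P_--\Delta,\tag{2.9}$$
where $\Delta=2cs\operatorname{Re}(e^{i\chi}\bar\psi_+\psi_-)$. Given the past, the variables $\Delta$ at different sites are independent and centered, with variance $2c^2s^2P_+P_-$.

*The mean.* By (2.9), $\mathbb EP$ is the law of a classical walker $(X_t,e_t)$. It reverses its direction $e_t=\pm1$ with probability $s^2$ and then takes a step.

Put $r=c^2-s^2$ and $\gamma=r/(1-r)$. Then $V_t=X_t+\gamma e_t$ is a martingale with bounded increments of conditional variance $(1+r)/(1-r)=\cot^2\theta$. Hence $X_t/\sqrt t$ converges to $Z\cot\theta$ in law and in second moment. In particular, $X_t^2/t$ is uniformly integrable.

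*The pair correlation.* From (2.9), conditionally on the past,
$$\mathbb E\,P_+'^2=c^4P_+^2+s^4P_-^2+4c^2s^2P_+P_-,$$
$$\mathbb E\,P'_+P'_-=c^2s^2(P_+^2+P_-^2)+r^2P_+P_-,$$
and symmetrically for $P_-'^2$. All coefficients are nonnegative. The products $\mathbb E[P_{e,n}P_{e',n'}]$ therefore form the law of a Markov chain of two walkers, with these rules.

- They move independently, unless they are on the same site with opposite directions.
- In that case they leave together to the right, or together to the left, with probability $2c^2s^2$ each. Otherwise they separate, in either order with equal probability.

The probability that they are on the same site at time $\tau$ is $\mathbb E\sum_nS_n(\tau)^2$.

After a meeting, they reach $|V-V'|\ge2|\gamma|+1$ in a bounded number of steps with probability bounded below. While they are apart, $V-V'$ is a martingale with bounded increments and constant variance, and a meeting requires $|V-V'|\le2|\gamma|$.

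By optional stopping, $|V-V'|$ reaches $B\sqrt t$ before the next meeting with probability at least $1/(B\sqrt t+C)$. For a large constant $B$, Kolmogorov's inequality shows that the walkers then stay apart for $t$ steps with probability at least $1/2$. The number of meetings before $t$ is thus dominated by a constant times a geometric variable of mean $C\sqrt t$, and
$$\sum_{\tau<t}\mathbb E\sum_nS_n(\tau)^2\le C\sqrt t.\tag{2.10}$$

*Concentration.* Let $f$ be 1-Lipschitz, and put $G_\tau(n,e)=\mathbb E_{n,e}f(X_{t-\tau}/\sqrt t)$. Two classical walkers can be coupled so that their directions agree after a time of bounded mean. Hence
$$|G_\tau(n+1,+)-G_\tau(n-1,-)|\le C/\sqrt t .$$
The process $\sum_{n,e}G_\tau(n,e)P_{e,n}(\tau)$ is a martingale. By (2.9), its increments are sums of these differences times the variables $\Delta$. Using (2.10),
$$\operatorname{Var}\sum_nf(n/\sqrt t)S_n(t)\le C/\sqrt t .$$
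This proves the second limit in (2.5). Uniform integrability extends it to $f(x)=x$ and $f(x)=x^2$, which gives the first. ∎

*Proof of Theorem 1(a).* Apply Theorem 2 with $T=\lfloor T_g\rfloor$ and $R=4T$. We have $b\ge T^{-\nu}/C$, so $\varepsilon^5\le CT^{-11}$. The coupling fails with probability at most $CT^{-1/5}$.

When it succeeds, $\sum_{|n|\le3T}(1+n^2)|S_n-S_n^\chi|\le CT^2\varepsilon^2\to0$. For arbitrary phases, norm travels at most one site per step. So both walks satisfy
$$\sum_{|n|>3T}n^2S_n(t)\le\sum_{|n|>2T}(|n|+T)^2S_n(0)\to0 .$$
Lemma 3 completes the proof. ∎

*Proof of Theorem 1(b).* The sums $\sum f(n)S_n$ are additive over the two sublattices, so it suffices to treat one of them. Repeat the proof of Theorem 2 on its occupied light cone, with $T=\lfloor T_g\rfloor$ and $\kappa=g^{-1/4}$. Three changes are needed.

First, the earliest ray is the left edge of the cone. Each of its points uses a new $\xi_n$, so its phases are exactly independent and uniform. No condition on $J$ is needed there.

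Second, a ray that enters through the right edge at a point $(n,t)$ with $t\ge1$ has $\psi_-=0$ there. The phase $x_0$ at that point contains the new variable $\xi_n$. Use (2.3) to subtract $x_0$ from all phases on the ray.

The entry phase becomes $0$, and the next left-mover no longer depends on $x_0$. The next phase is $x=\text{const}-x_0$, and from that point on Lemma 1 applies with $\sigma=1$. No condition on $J$ is needed at the entry point. The same gauge turns a uniform array into one that is zero at the entry points and uniform elsewhere.

Third, Lemma 2 is replaced by the elementary bound
$$\mathbb E_\chi|ca+se^{i\chi}z|^{-1/2}\le C\max(|a|,|z|)^{-1/2}.$$
By induction, $\mathbb E|\psi^\chi_{\pm,n}(t)|^{-1/2}\le C^{t+1}$ for every component that does not vanish identically. Hence $\mathbb P(|J^\chi|\le2\kappa)\le C^T\kappa^{1/4}$ wherever the condition is needed.

The coupling therefore fails with probability at most $CT^2(Tg^{-1/2}+C^Tg^{-1/16})$. This tends to zero if $c_1$ is small. Otherwise the moduli of the two walks differ by at most $\kappa$ in $\ell^2$, and Lemma 3 applies. ∎

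### 2.2.6 Finite density

*Proof of Theorem 3.* On each sphere $S_n=\text{const}$ the nonlinear coin is a fixed unitary matrix. The Gaussian measure is therefore invariant. By the mean ergodic theorem, $\mathcal M$ is the squared norm of the projection of $F(0)$ onto the invariant functions. Hence, for every $T$,
$$0\le\mathcal M\le\mathbb E\bar F_T^2,\qquad\bar F_T=\frac1T\sum_{t<T}F(t).$$

The Gaussian measure is also invariant for the walk with uniform phases. For that walk, (2.9) gives
$$\mathbb EF(t)F(0)=\tfrac14\sum_e\mathbb P_{0,e}(X_t=0).$$
The argument for (2.10), applied to $V_t$, bounds the expected number of returns before $T$ by $C\sqrt T$. So $\mathbb E\bar F_T^2\le C/\sqrt T$ for uniform phases.

Take $R=T=\lfloor(g\rho)^{1/21}\rfloor$. Except with probability $C/T$, all initial components in $[-T,T]$ have squared modulus at least $\rho T^{-2}$, and these squared moduli sum to at most $12\rho T$.

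Dividing the state by $\sqrt{12\rho T}$ replaces $g$ by $12g\rho T$. Theorem 2 then applies with $b^2=1/(12T^3)$ and $\varepsilon\le CT^{-3}$. Outside an event of probability $C/T$, the two versions of $\bar F_T$ differ by at most $CT\varepsilon^2$.

By stationarity, $\mathbb E\bar F_T^4\le C$. The exceptional event thus contributes at most $C/\sqrt T$, by the Cauchy–Schwarz inequality. We conclude that $\mathcal M\le C/\sqrt T$. ∎

### 2.2.7 Discussion

The disorder supplies only about $T$ random numbers, whereas the noise consists of about $T^2$ phases. Each ray extracts its phases from successive digits of one disorder variable, and causality keeps the rays in order.

The mechanism needs $gS_n\gg1$ along the entire ray. This is why the polynomial window requires tails: a compact packet has exponentially small density at its front.

## 2.3 Exact Moving Breathers in the Flat-Band Walk

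This section gives transport for all times in the second setting of [1]. We state the result, reduce it to a scalar sequence, and solve a truncated problem by a fixed point argument. Two sum rules then remove the truncation and determine the tails.

Cones of unimodal profiles are a known tool for solitary waves [14, 15]. Doubly exponential tails are known for chains of beads [16].

### 2.3.1 Setup and results

In (2.1), put $\varphi=0$ and let the coin angle at $(n,t)$ be $\pi/2+\lambda S_n(t)$, with $\lambda>0$. In this section constants are absolute unless they carry a subscript.

**Theorem 4.** *Let $q\ge3$ be odd and $v=1/q$. There is a nonzero real solution, supported on the sublattice where $n+t$ is even, with*
$$\psi_{\pm,n+1}(t+q)=(-1)^{(q+1)/2}\psi_{\pm,n}(t).\tag{2.11}$$
*Its total norm $S=\sum_nS_n$ satisfies $v/C\le\lambda S\le Cv$. On that sublattice, as $|n-vt|\to\infty$,*
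$$\ln\ln\frac1{S_n(t)}=\frac{\ln3}{1-v}\,|n-vt|+O(1),\tag{2.12}$$
*where the bound on the remainder may depend on $q$ and $\lambda$.*

We look for a real sequence $(u_k)$. For $n+t$ even, set
$$(\psi_{+,n},\psi_{-,n})(t)=\frac{(-1)^{(n+t)/2}}{\sqrt\lambda}\,(u_k,-u_{k-q}),\qquad k=t-qn .$$
Then (2.11) holds. Equation (2.1) says that, for each even $k$, the vector $(u_{k+1},u_{k+1-q})$ is the rotation of $(u_k,u_{k-q})$ by the angle $u_k^2+u_{k-q}^2$.

Define $A_t=u_t+u_{t+1}$ and $E_t=(u_t^2+u_{t+1}^2)/2$. Let $\Theta(y)=\tan(y/2)$ for $0\le y\le2$, continued by its tangent line. This function is increasing and convex, with $y/2\le\Theta(y)\le Cy$. We solve the rotations in Cayley form:
$$u_{t+1}-u_t=d_t,\tag{2.13}$$
where, for even $k$,
$$d_k=-\tau_kA_{k-q},\qquad d_{k-q}=\tau_kA_k,\qquad\tau_k=\Theta(E_k+E_{k-q}).$$

The two equations labeled by $k$ describe a rotation by $2\arctan\tau_k$. They give $E_k+E_{k-q}=u_k^2+u_{k-q}^2$. If $u\ge0$, the rotation keeps a vector in the first quadrant, so $\tau_k\le1$. Thus a nonnegative solution of (2.13) uses only the unmodified part of $\Theta$, and solves the original problem.

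### 2.3.2 The truncated problem

Fix an odd $L>q$. Consider the cone of sequences with $u_{-t}=u_t$, with $u_t=0$ for $|t|\ge L$, and with
$$\delta_t:=u_{t+2}-u_t\ge0\qquad(-L-1\le t\le-2).$$
The $\delta_t$ are coordinates on this cone. The sequences $A$ and $E$ are nonnegative, symmetric about $-1/2$, and nonincreasing in the distance from that point. We put $r=\sum\delta_t=A_0$.

We have $d_{-L-1}=0$ and $d_{-1-t}=-d_t$. So (2.13) holds for $-L\le t<L$ as soon as
$$\delta_t=D_t:=d_t+d_{t+1}\qquad(-L-1\le t\le-2).\tag{2.14}$$
The map $D$ has two useful properties.

(i) *If $\delta_t=0$, then $D_t\ge0$.* Indeed, in this case $E_t=E_{t+1}$, and
$$D_t=\Theta(E_t+E_i)A_i-\Theta(E_t+E_j)A_j .$$
Here $(i,j)=(t+1+q,\,t-q)$ for even $t$, and $(i,j)=(t+q,\,t+1-q)$ for odd $t$. In both cases $i$ is closer to $-1/2$ than $j$ is.

(ii) *We have $\sum D_t\ge\Theta(r^2/4)\,r$.* Pair each nonzero negative term $d_k$, where $k\le-2$ is even, with $d_{k-q}$. Their sum is $\tau_k(A_k-A_{k-q})\ge0$. The term $d_{-q}=\tau_0A_0$ is left unpaired, and $E_0\ge r^2/4$.

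Write $\delta=r\omega$, with $\omega$ in the unit simplex. Let $D^+$ be the coordinatewise positive part of $D$, and let $|D^+|$ be the sum of its entries. Since $D=O(r^3)$, there is a small $r_0>0$ at which $|D^+|<r_0$ for every $\omega$. By (ii), $|D^+|>r$ at $r=3$.

Brouwer's theorem gives a fixed point of
$$(\omega,r)\mapsto\left(\frac{\omega+D^+}{1+|D^+|},\ \text{the point of }[r_0,3]\text{ nearest to }2r-|D^+|\right).$$
The two strict inequalities exclude $r=r_0$ and $r=3$. Hence $|D^+|=r$ and $D^+=\delta$. If some $D_t$ were negative, then $\delta_t=0$, contrary to (i). So (2.14) holds.

### 2.3.3 Uniform bounds

We must show that the solution neither vanishes nor widens into a plateau as $L\to\infty$. Let $j$ be even, with $q-L\le j\le0$. All sums below run over even $k\ge q-L$. Summing the increments of $u$, and those of $u^2$, gives
$$u_j=\Sigma_j+\sum_{k<j}\tau_k(A_k-A_{k-q}),\qquad\Sigma_j:=\sum_{j\le k<j+q}\tau_kA_k,\tag{2.15}$$
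$$u_j^2=\sum_{j\le k<j+q}\tau_kA_kA_{k-q}.\tag{2.16}$$
The sums over $j\le k<j+q$ have $(q+1)/2\ge2$ terms.

**Lemma 4.** *For every even $j\le1-q$, we have $A_{j-q}\le0.92\,A_j$.*

*Proof.* We may assume $A_{j-q}>0$, so that $j\ge q-L$. Put $y=A_{j-q}/A_j$. The quantities $A_k$, $A_{k-q}$ and $\tau_k$ are nondecreasing for $k\le0$.

Equation (2.13) gives $E_k+E_{k-q}=(1+\tau_k^2)(A_k^2+A_{k-q}^2)/4$. By convexity of $\Theta$, for $k<j$,
$$\tau_k\le\tau_j\,\frac{A_k^2+A_{k-q}^2}{(1+y^2)A_j^2}.$$
For $a\ge b\ge0$ we have $(a^2+b^2)(a-b)\le a^3-b^3$. Also, by telescoping,
$$\sum_{k<j}(A_k^3-A_{k-q}^3)\le\sum_{k<j}(A_k^3-A_{k-q-1}^3)\le\frac{q+1}2A_j^3 .$$
Since $\Sigma_j\ge\frac{q+1}2\tau_jA_j$, equation (2.15) now gives $u_j\le\Sigma_j(2+y^2)/(1+y^2)$. Equation (2.16) gives $u_j^2\ge yA_j\Sigma_j$. Together,
$$u_j\ge\frac{y(1+y^2)}{2+y^2}\,A_j .$$

On the other hand, (2.16) shows that $u_j^2\ge2\tau_jA_jA_{j-q}=2(u_j^2-u_{j+1}^2)$. Thus $u_{j+1}\ge u_j/\sqrt2$, and $u_j\le(2-\sqrt2)A_j<0.586A_j$. The increasing function $y(1+y^2)/(2+y^2)$ exceeds $0.596$ at $y=0.92$. Hence $y<0.92$. ∎

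Iterating Lemma 4 and using monotonicity, we obtain
$$u_t\le A_t\le Cr\,(0.92)^{|t|/(q+1)}.\tag{2.17}$$

Next we estimate $r$. Since $d_{-1}\ge0$, we have $r/2\le u_0\le r$. Equation (2.16) at $j=0$ gives $r^2\le Cqr^4$.

For the opposite bound, put $m=(q-1)/2$. By symmetry, $A_{k-q}=A_{2m-k}$ and $\tau_k=\tau_{2m-k}$. For $0\le k\le2m$, the smaller of $A_k$ and $A_{2m-k}$ is at most $A_m$. So (2.16) and (2.15) give
$$u_0^2\le2A_m\Sigma_0\le2A_mu_0,$$
and therefore $A_m\ge r/4$. Keeping only the terms with $k\le m$ in $\Sigma_0$, we get $r\ge\Sigma_0\ge qr^3/C$. Thus
$$\frac1{Cq}\le r^2\le\frac Cq.\tag{2.18}$$

Let $L\to\infty$ along a subsequence on which $u$ converges pointwise. The limit is a nonzero nonnegative solution of (2.13) on all of $\mathbb Z$, and it satisfies (2.17) and (2.18). Since $\lambda S=\sum_nu_{qn}^2$, the norm bounds of Theorem 4 follow.

### 2.3.4 Tail analysis

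We have $\tau_kA_k\ge A_k^3/8\ge u_k^3/8$. By (2.15), $u_j\ge u_k^3/8$ for even $j,k$ with $j\le0$ and $j\le k<j+q$. Starting from $u_0>0$, this shows that every even entry is positive.

For even $k$, the signs in (2.13) give $u_{k\pm1}\le u_k$. Hence, for even $j\le1-q$, equation (2.16) gives $u_j^2\le Cq\,u_{j+q-1}^3u_j$. These inequalities pass to the limit, so
$$\tfrac18u_{j+q-1}^3\le u_j\le Cq\,u_{j+q-1}^3 .$$

Along each progression $j,\ j-(q-1),\ j-2(q-1),\dots$, the successive values $y_i$ of $-\ln u$ satisfy $|y_{i+1}-3y_i|\le C_q$. They tend to infinity by (2.17). Therefore $3^{-i}y_i$ has a finite positive limit.

For even $k\le0$, the quantity $\lambda S_n(t)=u_k^2+u_{k-q}^2$ lies between $u_k^2$ and $2u_k^2$. It is symmetric under $k\mapsto q-1-k$. Since $|k|/(q-1)=|n-vt|/(1-v)$, we obtain (2.12). This completes the proof of Theorem 4. ∎

### 2.3.5 Discussion

The sign in (2.11) is $+1$ for $q=3$ and $-1$ for $q=37$. It agrees with the factor $e^{i\Omega q}$ for the frequencies $\Omega=2\pi/3$ and $\Omega=\pi/37$ of the two Newton solutions in [1].

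The decay length $1/\ln3$ found there is the limit of $(1-v)/\ln3$ as $v\to0$. The proposed law $v\propto\lambda S$ holds up to absolute constants.

# Chapter 3. Final remarks

We have proved that nonlinearity carries norm through two quantum walks whose linear limits are localized. In the disordered walk, strong nonlinearity generates its own noise, and a prescribed packet diffuses over arbitrarily many localization lengths. In the flat-band walk, exact breathers travel forever without radiation at infinitely many velocities.

Our spreading theorem concerns $gS_n\gg1$, and its exponents are not optimized. It neither proves nor refutes the law $m_2\sim t^{1/3}$ reported in [1, 2], which belongs to the later stage $gS_n\ll1$. A polynomial time window for compactly supported packets also remains open. For the breathers, we have not addressed uniqueness, stability, or velocities other than the reciprocals of odd integers.
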